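\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}_1(\X)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}_K}
\newcommand{\Nbar}{\overline{N}_K}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the convergence of logistic Bienaym\'e-Galton-Watson processes to $\Lambda$-Fleming-Viot processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forien showed that the distribution of neutral markers in a logistic branching process converges, as the carrying capacity grows, to a $\Lambda$-Fleming-Viot process.
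Depending on the tail of the offspring law, the limit is dual to the Kingman coalescent, to a Beta coalescent or to the Bolthausen-Sznitman coalescent.
We give one short proof for the three regimes, including the accompanying statements on the population size.
The proof follows the reciprocal of the population size.
This quantity stays bounded when a very large family is born, its drift is asymptotically linear, and its jumps are governed by the same measure as those of the markers.
No truncation, coupling or moment bound on the population size is needed.
In the finite variance regime, a second moment is enough.
\end{abstract}

\section*{Introduction}

The genealogy of a large neutral population of fixed size is described by Kingman's coalescent \cite{kingman} when all families are small.
When one individual can give birth to a positive fraction of the population, one obtains instead the $\Lambda$-coalescents of Pitman \cite{pitman} and Sagitov \cite{sagitov}.
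Schweinsberg \cite{schweinsberg} showed how the tail of the offspring law selects the limit in a Galton-Watson process which is cut back to a fixed size in each generation.
A finite variance gives Kingman's coalescent, a tail of index $\alpha\in(1,2)$ gives the $\mathrm{Beta}(2-\alpha,\alpha)$-coalescent, and a tail of index $1$ gives the Bolthausen-Sznitman coalescent.

Forwards in time, these coalescents correspond to the $\Lambda$-Fleming-Viot processes \cite{bertoin,donnelly}, whose definition we recall.
Let $\X$ be a compact metric space and $\M$ the compact space of probability measures on $\X$, with the weak topology.
For $f\in C^2(\R)$ and $\phi\in C(\X)$, write $\langle\rho,\phi\rangle=\int\phi\,\dd\rho$ and $F_{f,\phi}(\rho):=f(\langle\rho,\phi\rangle)$.
Given a finite measure $\Lambda$ on $[0,1]$, put
\begin{equation}\label{def:L}
\mathcal{L}_\Lambda F_{f,\phi}(\rho):=\int_{[0,1]}H_{f,\phi}(\rho,u)\,\Lambda(\dd u),
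\end{equation}
where
\begin{equation}\label{def:H}
H_{f,\phi}(\rho,u):=\frac{1}{u^2}\int_\X\Big(F_{f,\phi}\big((1-u)\rho+u\delta_x\big)-F_{f,\phi}(\rho)\Big)\rho(\dd x)
\end{equation}
is extended to $u=0$ by its limit $\frac12f''(\langle\rho,\phi\rangle)(\langle\rho,\phi^2\rangle-\langle\rho,\phi\rangle^2)$.
The $\Lambda$-Fleming-Viot process is the c\`adl\`ag process for which all the processes $F_{f,\phi}(\rho_t)-\int_0^t\mathcal{L}_\Lambda F_{f,\phi}(\rho_s)\dd s$ are martingales.
For $\Lambda=\delta_0/N_e$, it is the Fleming-Viot diffusion with speed $1/N_e$.

It is classical that the initial law determines the law of this process \cite{bertoin}.
Indeed, by polarisation, the span of the $F_{f,\phi}$ contains every product $\prod_{i=1}^j\langle\rho,\phi_i\rangle$, and $\mathcal{L}_\Lambda$ maps such a product to a multiple of itself plus a combination of shorter products.
The moments of $\rho_t$ therefore solve a triangular system of linear differential equations.
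This determines the one-dimensional marginals for every initial law, and hence the law of the process \cite[Theorem~4.4.2]{ethier}.

In the logistic branching process \cite{lambert}, the population size is not fixed but is regulated by competition.
Forien \cite{forien} proved that, when the carrying capacity is large, the distribution of neutral markers in this model converges to a $\Lambda$-Fleming-Viot process in each of the three regimes above.
The case of binary branching was known from \cite{billiard}.
The proof in \cite{forien} treats the regimes one at a time, and much of it is spent on the population size.
The finite variance case uses a hierarchy of Lyapunov functions.
The two other cases use an adaptation of Kurtz's averaging theorem \cite{kurtz}, couplings with truncated processes, and a bound on the first moment of the size or, when $\alpha=1$, on a logarithmic moment.

Several works have since returned to this model.
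Garrett and Nava Trejo \cite{garrett} obtained the convergence of the genealogies in the three regimes by a lookdown construction, taking the size estimates and the averaging theorem from \cite{forien}.
For offspring laws of finite variance, Andr\'e, Foutel-Rodier and Schertzer \cite{andre} proved the concentration of the size and the convergence to Kingman's coalescent by spinal methods and stochastic calculus.
They allow a general density dependence and need only a second moment.
Dai Pra and Kern \cite{daipra} shortened the forward analysis, for two types and a moment of order larger than two, by appealing to Katzenberger's theorem \cite{katzenberger}.
These last two works do not cover heavy tails.

The purpose of this paper is to prove the three theorems of \cite{forien} by a single elementary argument.
Suppose that a population of size $N$, with marker distribution $\rho$, gains $k$ individuals of type $x$, where $k=-1$ stands for a death.
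Setting $u=k/(N+k)$, we have
\begin{equation}\label{jump}
\rho\ \longmapsto\ (1-u)\rho+u\delta_x,\qquad\qquad\frac1N\ \longmapsto\ (1-u)\frac1N.
\end{equation}
Thus $\rho$ and $1/N$ are both affine functions of the same bounded variable $u$.
As long as the population is not small, the rescaled reciprocal size is bounded and has a bounded variance rate, however heavy the tail of the offspring law.
Competition gives it a large restoring drift which is asymptotically linear.
Applying the generator to its squared distance from equilibrium shows that it spends almost all its time there, and one more test function shows that the population does not become small.
The only computation which depends on the regime is the limit of the first moment and of the $u^2$-weighted intensity of these jumps.

The ingredients have precedents.
The change of variable $n\mapsto1/n$ is the textbook way of solving the logistic equation, and Dai Pra and Kern \cite[Section~3]{daipra}, following Cheek \cite{cheek}, apply the generator to $1/N$ to study the initial growth phase.
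The first half of \eqref{jump} is used in \cite{birkner} and \cite{forien}, and the identification of $\Lambda$ as a limit of $u^2$-weighted intensities goes back to \cite{sagitov}.
Controlling a fast variable through a Lyapunov function and its occupation time is the idea behind \cite{katzenberger,kurtz}.
Our contribution is to use the two halves of \eqref{jump} together, which makes a separate treatment of heavy tails unnecessary.
We use no result from \cite{forien} or its successors.
Apart from the uniqueness recalled above, the only tools are Dynkin's formula and Aldous's tightness criterion.

Section~\ref{sec:model} presents the model and the three theorems, and Section~\ref{sec:proof} proves them together.

\section{Definition of the model and main results}\label{sec:model}

Fix $b,c,d>0$, a probability distribution $(p_k,k\geq1)$ and a scaling parameter $K\geq3$.
Every individual carries a marker in $\X$.
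At rate $b$ it gives birth to a random number of children, equal to $k$ with probability $p_k$, who receive its marker.
It dies at rate $d+cN/K$, where $N$ is the current population size.
We write $\nu^K_t$ for the sum of the Dirac masses at the markers of the individuals alive at time $t$, and $m:=\sum_kkp_k$.
We assume throughout that $bm>d$, the value $m=\infty$ being allowed.

In all the cases below, $\sum_k\sqrt k\,p_k<\infty$, and this rules out explosion.
Indeed, since $\log(1+y)\leq\sqrt y$, the drift of $\log(1+N)$ is at most $b\sqrt N\sum_k\sqrt k\,p_k-cN/(2K)$, which is bounded above in $N$.

Each regime comes with an index $\alpha\in[1,2]$, where $\alpha=2$ stands for finite variance.
The scale of the population and its rescaled equilibrium value are
\begin{equation*}
(a_K,n_*):=\begin{cases}\big(K,\ (bm-d)/c\big)&\text{if }\alpha>1,\\[2pt]\big(K\log K,\ bp_0/c\big)&\text{if }\alpha=1,\end{cases}
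\end{equation*}
where $p_0$ is the tail constant of Theorem~\ref{thm:neveu}.
Time is accelerated by the factor $K^{\alpha-1}$, and we set
\begin{equation*}
N_K(t):=\langle\nu^K_{K^{\alpha-1}t},1\rangle,\qquad\Nbar(t):=\frac{N_K(t)}{a_K},\qquad\rho^K_t:=\frac{\nu^K_{K^{\alpha-1}t}}{N_K(t)}.
\end{equation*}
After extinction, $\rho^K_t$ is an arbitrary fixed Dirac mass.
In the three theorems, we assume that $\rho^K_0\to\rho_0$ in probability for some $\rho_0\in\M$.
We say that $\rho^K$ \emph{converges to the $\Lambda$-Fleming-Viot process} if, for every $T>0$, it converges in distribution in $D([0,T],\M)$, with the $J_1$ topology, to this process started from $\rho_0$.

\subsection{The finite variance regime}

\begin{theorem}\label{thm:finite}
Let $\alpha=2$, and suppose that $m_{(2)}:=\sum_kk^2p_k<\infty$ and that $\Nbar(0)\to n_*$ in probability.
Then, for all $\varepsilon,T>0$,
\begin{equation}\label{sup}
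\lim_{K\to\infty}\P\Big(\sup_{t\in[0,T]}|\Nbar(t)-n_*|>\varepsilon\Big)=0,
\end{equation}
and $\rho^K$ converges to the $\Lambda$-Fleming-Viot process with
\begin{equation*}
\Lambda=\frac{1}{N_e}\,\delta_0,\qquad N_e:=\frac{n_*}{b(m+m_{(2)})}.
\end{equation*}
\end{theorem}

This contains Theorem~2 of \cite{forien}, which assumes a moment of order $2+\delta$.
That a second moment suffices for \eqref{sup} was shown in \cite{andre}.

\subsection[The alpha-stable regime]{The $\alpha$-stable regime}

\begin{theorem}\label{thm:stable}
Let $\alpha\in(1,2)$, and suppose that $k^{1+\alpha}p_k\to p_0\in(0,\infty)$ and that $(\Nbar(0))_K$ is tight in $(0,\infty)$.
Then, for all $\varepsilon,T>0$,
\begin{equation}\label{occupation}
\lim_{K\to\infty}\P\Big(\int_0^T\1_{\{|\Nbar(t)-n_*|>\varepsilon\}}\dd t>\varepsilon\Big)=0,
\end{equation}
and $\rho^K$ converges to the $\Lambda$-Fleming-Viot process with
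\begin{equation*}
\Lambda(\dd u)=\frac{b\,p_0}{n_*^{\alpha-1}}\,u^{1-\alpha}(1-u)^{\alpha-1}\dd u.
\end{equation*}
\end{theorem}

\begin{remark}
This is Theorem~3 of \cite{forien}.
In the January 2025 version of that paper, the formula for $\Lambda$ carries an additional factor $\alpha$, which is a misprint.
The limiting operator $A$ defined in the proof there gives the constant above, and the theorem is quoted with this constant in \cite{garrett}.
The factor $\alpha$ would be correct if $p_0$ were defined by $\sum_{j\geq k}p_j\sim p_0k^{-\alpha}$.
\end{remark}

\subsection{The Neveu regime}

\begin{theorem}\label{thm:neveu}
Let $\alpha=1$, and suppose that $k^2p_k\to p_0\in(0,\infty)$ and that $(\Nbar(0))_K$ is tight in $(0,\infty)$.
Then \eqref{occupation} holds for all $\varepsilon,T>0$, and $\rho^K$ converges to the $\Lambda$-Fleming-Viot process with $\Lambda(\dd u)=b\,p_0\,\dd u$.
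\end{theorem}

This is Theorem~4 of \cite{forien}.

\section[Convergence in the three regimes]{Convergence to a $\Lambda$-Fleming-Viot process in the three regimes}\label{sec:proof}

We work under the assumptions of any one of the three theorems, and $\Lambda$ denotes the corresponding measure.

\subsection{The generator and the reciprocal of the population size}

To a population size $N$ we associate the number
\begin{equation*}
z:=\frac{n_*a_K}{N}-1\in(-1,\infty],
\end{equation*}
and we write $Z_K(t):=n_*/\Nbar(t)-1$ for the corresponding process.
Given $\eta\in(0,1)$, there is $A\geq1$ such that $\P(Z_K(0)>A)\leq\eta$ for all large $K$.
Conditioning on $\{Z_K(0)\leq A\}$ preserves our assumptions and changes every probability by at most $\eta$.
We may therefore assume that $Z_K(0)\leq A$ almost surely, for a fixed $A\geq1$.
Let
\begin{equation*}
\tau_K:=\inf\{t\geq0:Z_K(t)>A+1\},\qquad S_K:=\{N:z\leq A+1\}.
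\end{equation*}
Thus $S_K$ is the set of integers $N\geq n_*a_K/(A+2)$.
From now on $K$ is large, so that in particular $\min S_K\geq2$, and $C$ denotes constants which depend neither on $K$ nor on $N\in S_K$.

On the accelerated time scale, the size jumps from $N$ to $N+k$ at rate
\begin{equation*}
q_k:=K^{\alpha-1}bNp_k\quad(k\geq1),\qquad q_{-1}:=K^{\alpha-1}(d+cN/K)N,
\end{equation*}
and the marker $x$ involved has law $\rho$.
For $N\geq2$, put $u_k:=k/(N+k)\in[-1,1)$.
By \eqref{jump}, such a jump adds $u_k(\phi(x)-\langle\rho,\phi\rangle)$ to $\langle\rho,\phi\rangle$ and $-u_k(1+z)$ to $z$.
Summing over $k\in\{-1,1,2,\dots\}$, we define a number and a finite measure on $[-1,1]$ by
\begin{equation*}
D_{K,N}:=(1+z)\sum_kq_ku_k,\qquad\Lambda_{K,N}:=\sum_kq_ku_k^2\,\delta_{u_k}.
\end{equation*}

For $f\in C^2(\R)$, Taylor's formula reads $f(y+uw)-f(y)=uwf'(y)+u^2R_f(y,w,u)$, with the continuous remainder
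\begin{equation*}
R_f(y,w,u):=w^2\int_0^1(1-s)f''(y+suw)\,\dd s.
\end{equation*}
The first order term vanishes upon integration in \eqref{def:H}, so that
\begin{equation*}
H_{f,\phi}(\rho,u)=\int_\X R_f\big(\langle\rho,\phi\rangle,\phi(x)-\langle\rho,\phi\rangle,u\big)\rho(\dd x),
\end{equation*}
which is a continuous function on $\M\times[-1,1]$.
The generator $\G$ of the accelerated process thus satisfies, for $N\geq2$, the exact identities
\begin{align}
\G F_{f,\phi}(\rho)&=\int H_{f,\phi}(\rho,u)\,\Lambda_{K,N}(\dd u),\label{gen_rho}\\
\G f(z)&=-D_{K,N}f'(z)+\int R_f(z,-1-z,u)\,\Lambda_{K,N}(\dd u).\label{gen_z}
\end{align}
Since $1+z$ at most doubles at a jump, $Z_K$ is bounded on $[0,\tau_K]$.
For fixed $K$, Lemma~\ref{lem:rates} below shows that the right hand sides of \eqref{gen_rho} and \eqref{gen_z} are bounded for $N\in S_K$.
The local martingales given by Dynkin's formula, once stopped at $\tau_K$, are therefore bounded on finite time intervals, and are true martingales.

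\subsection{Proof of the main results}

The theorems follow from three lemmas, which are proved in the next three subsections.
The first one is deterministic.
Set $\gamma_K:=c\,n_*K^{\alpha-2}a_K$, which tends to infinity in every regime.

\begin{lemma}\label{lem:rates}
\begin{enumerate}
\item[(i)] As $K\to\infty$, $e_K:=\sup_{N\in S_K}|\gamma_K^{-1}D_{K,N}-z|\to0$.
\item[(ii)] The total mass of $\Lambda_{K,N}$ is at most $C$ for all $N\in S_K$. Moreover, $\Lambda_{K,N}\to\Lambda$ weakly along any sequence of pairs $(K,N)$ such that $K\to\infty$ and $z\to0$.
\end{enumerate}
\end{lemma}

The second lemma says that, inside time integrals, the population may be treated as if it were at equilibrium.

\begin{lemma}\label{lem:averaging}
For every $T>0$,
\begin{equation}\label{L2}
\lim_{K\to\infty}\E\int_0^{T\wedge\tau_K}Z_K(s)^2\,\dd s=0,
\end{equation}
and, for every continuous function $H$ on $[-1,A+1]\times\M\times[-1,1]$,
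\begin{equation}\label{averaging}
\E\int_0^{T\wedge\tau_K}\Big|\int H(Z_K(s),\rho^K_s,u)\,\Lambda_{K,N_K(s)}(\dd u)-\int H(0,\rho^K_s,u)\,\Lambda(\dd u)\Big|\,\dd s\longrightarrow0.
\end{equation}
\end{lemma}

The third lemma allows us to remove the stopping time.

\begin{lemma}\label{lem:stopping}
For every $T>0$, $\P(\tau_K\leq T)\to0$.
Under the assumptions of Theorem~\ref{thm:finite}, we also have $\sup_{t\leq T}|Z_K(t)|\to0$ in probability.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:finite}, \ref{thm:stable} and \ref{thm:neveu}]
If $|\Nbar(t)-n_*|>\varepsilon$, then $|Z_K(t)|>\varepsilon/(n_*+\varepsilon)$.
Hence \eqref{sup} follows from Lemma~\ref{lem:stopping}, and \eqref{occupation} follows from \eqref{L2}, Markov's inequality and Lemma~\ref{lem:stopping}.
By Lemma~\ref{lem:stopping} again, it remains to prove the convergence of $\tilde\rho^K_t:=\rho^K_{t\wedge\tau_K}$.

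\paragraph*{Tightness}
Let $(\phi_j,j\geq1)$ be dense in the unit ball of $C(\X)$, and metrise $\M$ by $\Delta(\rho,\rho')^2:=\sum_j2^{-j}\langle\rho-\rho',\phi_j\rangle^2$.
Apply \eqref{gen_rho} with $f(y)=y$, for which $H_{f,\phi_j}=0$, and with $f(y)=y^2$, for which $0\leq H_{f,\phi_j}\leq1$.
By Lemma~\ref{lem:rates}(ii), $\langle\tilde\rho^K,\phi_j\rangle$ is a martingale whose predictable variation grows at rate at most $C$.
So, for every bounded stopping time $\theta$ and every $h>0$,
\begin{equation}\label{increments}
\E\big[\Delta(\tilde\rho^K_\theta,\tilde\rho^K_{\theta+h})^2\big]\leq Ch.
\end{equation}
Aldous's criterion (\cite{aldous}, \cite[Chapter~16]{kallenberg}) states that a sequence of c\`adl\`ag processes in a compact metric space is tight if the distance between their values at times $\theta_K$ and $\theta_K+h_K$ tends to $0$ in probability, for all uniformly bounded stopping times $\theta_K$ and all constants $h_K\downarrow0$.
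Thus $(\tilde\rho^K)_K$ is tight in $D(\R_+,\M)$.
For deterministic times, \eqref{increments} passes to any limit point $(\rho_t,t\geq0)$, which therefore has no fixed time of discontinuity.

\paragraph*{Identification of the limit}
Let $F=F_{f,\phi}$.
By \eqref{def:L} and \eqref{gen_rho}, the process $M^K_t:=F(\tilde\rho^K_t)-\int_0^t\mathcal{L}_\Lambda F(\tilde\rho^K_s)\dd s$ differs from a martingale by at most
\begin{equation*}
\int_0^{t\wedge\tau_K}\Big|\int H_{f,\phi}(\rho^K_s,u)\,(\Lambda_{K,N_K(s)}-\Lambda)(\dd u)\Big|\,\dd s+t\,\|\mathcal{L}_\Lambda F\|_\infty\1_{\{\tau_K\leq t\}}.
\end{equation*}
This tends to $0$ in $L^1$ by \eqref{averaging} and Lemma~\ref{lem:stopping}.
Consequently, for $s_1,\dots,s_j\leq s\leq t$ and $h_1,\dots,h_j\in C(\M)$,
\begin{equation*}
\E\Big[(M^K_t-M^K_s)\prod_{i=1}^jh_i(\tilde\rho^K_{s_i})\Big]\longrightarrow0.
\end{equation*}
The expression in brackets is a bounded functional of the path, almost surely continuous at any limit point.
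Every limit point thus solves the martingale problem for $\mathcal{L}_\Lambda$, and it starts from $\rho_0$.
By uniqueness, $\tilde\rho^K$ converges in $D(\R_+,\M)$ to the $\Lambda$-Fleming-Viot process.
As the limit is almost surely continuous at $T$, the convergence also holds in $D([0,T],\M)$.
\end{proof}

\subsection{Asymptotics of the jump rates}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
Write $n:=N/a_K$.
Uniformly over $N\in S_K$, the quantities $1/n$ and $K/N$ are bounded, and $N\to\infty$ as $K\to\infty$.
All the $o(1)$ terms below are uniform over $S_K$.

\paragraph*{The drift}
Set $\mu(N):=\sum_{k\geq1}p_k\,kN/(N+k)$.
From the definitions,
\begin{equation*}
\frac{D_{K,N}}{\gamma_K}=\frac{K}{cN}\Big(b\mu(N)-\Big(d+\frac{cN}{K}\Big)\frac{N}{N-1}\Big)=\frac{K}{cN}\big(b\mu(N)-d\big)-1+o(1).
\end{equation*}
We must show that the first term on the right is $n_*/n+o(1)$.
If $\alpha>1$, this holds because $K/N=1/n$ and $\mu(N)\uparrow m$.
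If $\alpha=1$, then
\begin{equation*}
\mu(N)=\sum_{k\geq1}k^2p_k\Big(\frac1k-\frac1{N+k}\Big)\sim p_0\log N,
\end{equation*}
since $k^2p_k\to p_0$ and the weights in brackets lie in $[0,1]$ and add up to $\sum_{k=1}^N1/k$.
As $N=nK\log K$, we get
\begin{equation*}
\frac{K}{cN}\big(b\mu(N)-d\big)=(1+o(1))\,\frac{n_*}{n}\Big(1+\frac{\log\log K+\log n}{\log K}\Big)=\frac{n_*}{n}+o(1),
\end{equation*}
because $(\log n)/n$ is also bounded over $S_K$.
This proves (i).

\paragraph*{The jump measure}
Separating births from deaths, we have
\begin{equation}\label{split}
\Lambda_{K,N}=b\Big(\frac KN\Big)^{\alpha-1}\sigma_N+K^{\alpha-2}\Big(c+\frac{dK}{N}\Big)\Big(\frac{N}{N-1}\Big)^2\delta_{-1/(N-1)},
\end{equation}
where $\sigma_N:=N^\alpha\sum_{k\geq1}p_ku_k^2\,\delta_{u_k}$ does not depend on $K$.
Let $g\in C([-1,1])$ and $N\to\infty$.
If $\alpha=2$, dominated convergence gives
\begin{equation*}
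\int g\,\dd\sigma_N=\sum_{k\geq1}k^2p_k\Big(\frac{N}{N+k}\Big)^2g(u_k)\longrightarrow m_{(2)}\,g(0).
\end{equation*}
If $\alpha<2$, we write the sum as an integral, with $k=\lceil Ny\rceil$ and $y_N:=k/N\geq y$:
\begin{equation*}
\int g\,\dd\sigma_N=\int_0^\infty k^{1+\alpha}p_k\,\frac{y_N^{1-\alpha}}{(1+y_N)^2}\,g\Big(\frac{y_N}{1+y_N}\Big)\dd y.
\end{equation*}
Since $\alpha\geq1$, the integrand is bounded in absolute value by the integrable function $C\|g\|_\infty\,y^{1-\alpha}(1+y)^{-2}$.
Dominated convergence and the substitution $u=y/(1+y)$ give
\begin{equation*}
\int g\,\dd\sigma_N\longrightarrow p_0\int_0^1u^{1-\alpha}(1-u)^{\alpha-1}g(u)\,\dd u.
\end{equation*}
In both cases the masses of the $\sigma_N$ are bounded, and so the mass of \eqref{split} is bounded over $S_K$.

Finally, let $K\to\infty$ and $z\to0$.
Then $(K/N)^{\alpha-1}\to n_*^{1-\alpha}$, trivially so if $\alpha=1$.
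If $\alpha<2$, the second term in \eqref{split} vanishes and the first one converges to $\Lambda$.
If $\alpha=2$, the limit is $n_*^{-1}(bm_{(2)}+cn_*+d)\,\delta_0$, which equals $\Lambda$ because $cn_*+d=bm$.
This proves (ii).
\end{proof}

\subsection{Averaging over the population size}

\begin{proof}[Proof of Lemma~\ref{lem:averaging}]
Take $f(z)=z^2$ in \eqref{gen_z}, so that $R_f(z,-1-z,u)=(1+z)^2\leq(A+2)^2$.
By Lemma~\ref{lem:rates}, for $N\in S_K$,
\begin{equation*}
\G f(z)\leq-2\gamma_Kz^2+2\gamma_Ke_K|z|+C\leq-\gamma_Kz^2+\gamma_Ke_K^2+C.
\end{equation*}
Since $f\geq0$ and $|Z_K(0)|\leq A$, Dynkin's formula yields
\begin{equation*}
\E\int_0^{T\wedge\tau_K}Z_K(s)^2\,\dd s\leq Te_K^2+\frac{A^2+CT}{\gamma_K},
\end{equation*}
which proves \eqref{L2}.

For $N\in S_K$ and $\rho\in\M$, set
\begin{equation*}
g_K(N,\rho):=\Big|\int H(z,\rho,u)\,\Lambda_{K,N}(\dd u)-\int H(0,\rho,u)\,\Lambda(\dd u)\Big|.
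\end{equation*}
Given $\eta>0$, we claim that there is an integer $j$ such that $g_K(N,\rho)\leq\eta+jz^2$ for all $K\geq j$, $N\in S_K$ and $\rho\in\M$.
Otherwise, we could find $K_j\geq j$, $N_j\in S_{K_j}$ and $\rho_j$ with $g_{K_j}(N_j,\rho_j)>\eta+jz_j^2$ for every $j$.
The left hand side is bounded by Lemma~\ref{lem:rates}(ii), so $z_j\to0$, and the same lemma gives $\Lambda_{K_j,N_j}\to\Lambda$.
Along a subsequence, $\rho_j$ has a limit $\rho$, and both $H(z_j,\rho_j,\cdot)$ and $H(0,\rho_j,\cdot)$ converge uniformly to $H(0,\rho,\cdot)$.
Then $g_{K_j}(N_j,\rho_j)\to0$ along this subsequence, a contradiction.
By the claim and \eqref{L2}, the upper limit of the expectation in \eqref{averaging} is at most $\eta T$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Control of the stopping time}

\begin{proof}[Proof of Lemma~\ref{lem:stopping}]
Fix $\varepsilon\in(0,1)$.
Let $I:=[-1,A]$ for the first assertion, and $I:=[-\varepsilon,\varepsilon]$ for the second, in which $\Lambda$ is a multiple of $\delta_0$.
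In both cases, $[-\varepsilon,\varepsilon]\subset I\subset[-1,A]$, and $[-u,0]\subset I$ for every $u$ in the support of $\Lambda$.
The function $f(z):=\dist(z,I)^3$ is convex and of class $C^2$.
Moreover $\E f(Z_K(0))\to0$: in the first case $Z_K(0)\in I$, and in the second $Z_K(0)$ is bounded and tends to $0$ in probability.

Take $K$ so large that $e_K<\varepsilon$, and $N\in S_K$.
If $f'(z)\neq0$, then $|z|>\varepsilon$, and both $f'(z)$ and $D_{K,N}$ have the sign of $z$, by Lemma~\ref{lem:rates}(i).
The first term in \eqref{gen_z} is thus nonpositive, and
\begin{equation*}
\G f(z)\leq\int H(z,u)\,\Lambda_{K,N}(\dd u),\qquad H(z,u):=R_f(z,-1-z,u)\geq0.
\end{equation*}
Since $f''$ vanishes on $I$, we have $H(0,u)=\int_0^1(1-s)f''(-su)\,\dd s=0$ on the support of $\Lambda$.

Let $\theta_K:=\inf\{t\geq0:\dist(Z_K(t),I)>\varepsilon\}$, and note that $\theta_K\leq\tau_K$.
By Dynkin's formula,
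\begin{align*}
\varepsilon^3\,\P(\theta_K\leq T)&\leq\E f(Z_K(T\wedge\theta_K))\\
&\leq\E f(Z_K(0))+\E\int_0^{T\wedge\tau_K}\!\!\int H(Z_K(s),u)\,\Lambda_{K,N_K(s)}(\dd u)\,\dd s,
\end{align*}
and the right hand side tends to $0$ by \eqref{averaging}.
With the first choice of $I$, this gives $\P(\tau_K\leq T)\to0$.
With the second, it gives $\P(\sup_{t\leq T}|Z_K(t)|>2\varepsilon)\to0$.
\end{proof}

\begin{remark}
No upper bound on the initial size was used.
In all three regimes, including that of finite variance, \eqref{occupation} and the convergence of $\rho^K$ therefore hold as soon as $\rho^K_0\to\rho_0$ in probability and $(1/\Nbar(0))_K$ is tight in $[0,\infty)$.
\end{remark}

\end{document}
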